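\documentclass[12pt]{amsart}
\title{Building points in large rosy fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Chara}{\operatorname{Char}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\prc}{\mathrm{PRC}}
\newcommand{\pac}{\mathrm{PAC}}
\newcommand{\nsop}{\mathrm{NSOP}}
\newcommand{\kalg}{K^{\mathrm{alg}}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}

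\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{Claim*}{Claim}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}{Corollary}
\renewcommand{\thecorA}{\Alph{corA}}

\begin{document}

\begin{abstract}
Large rosy fields are conjectured to be pseudo real closed, and large simple fields to be pseudo algebraically closed.
We prove the zero-cycle form of these conjectures for all tame abelian covers of the line, assuming characteristic zero in the rosy case: such a curve has a divisor of degree one once it has a point in every real closure.
When the absolute Galois group is pro-$p$ we obtain rational points.
We also show that a large rosy field of characteristic zero has the absolute Galois group of a pseudo real closed field.
The proofs use Ramsey theory to turn a torsor without points into an order property or a valuation.
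\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a field.
One calls $K$ {\bf large} when no curve over $K$ has a finite nonzero number of smooth $K$-points, {\bf virtually large} when it has a large finite extension, and {\bf bounded} when its absolute Galois group $\Gal_K$ has finitely many open subgroups of each index.
It is {\bf pseudo real closed} ($\prc$) if every geometrically integral $K$-variety with a smooth point in each real closure of $K$ has a $K$-point.
A $\prc$ field with no field order is {\bf pseudo algebraically closed} ($\pac$).
Large simple fields are conjectured to be $\pac$~\cite{PW} and large rosy fields to be $\prc$, see~\cite{Kr15, KMW}.
Most of the evidence concerns $\Gal_K$.
Pillay and Walsberg showed that large simple fields are bounded and have projective absolute Galois group~\cite{PW}, and Kaplan, Matthews, and Walsberg showed that virtually large rosy fields are bounded~\cite{KMW}.
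We turn to the existence of points, and treat a class of curves of unbounded genus with no genericity assumption on the moduli.
The model theory enters through the following statement about power classes.

\begin{thmA}\label{thm:flexible}
Suppose that $K$ is infinite, $p$ is a prime, and $K^\times/K^{\times p}$ is finite.
\begin{enumerate}[leftmargin=*]
\item\label{A_nsop} If $K$ is $\nsop_n$ for some $n \ge 3$ then $K$ is $p$-flexible.
\item\label{A_rosy} If $K$ is rosy, $\Chara(K) = 0$, and $-1$ is a $p$th power, then $K$ is $p$-flexible.
\end{enumerate}
\end{thmA}

We call such a field {\bf $p$-flexible} if for every power $N > 1$ of $p$, every nonzero homomorphism $\theta \colon K^\times \to \Zz/p\Zz$, and every finite $E \subseteq K^\times$, there are $v, v' \in K^\times$ and a finite $W \subseteq K^\times$ such that
\begin{enumerate}[label=(\roman*)]
\item $\theta(v) \ne \theta(v')$,
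\item $W$ meets every coset of $K^{\times N}$, and
\item for each $e \in E$ the set $(W + ev) \cup (W + ev')$ lies in a single coset of $K^{\times N}$.
\end{enumerate}
Thus the power classes of two linear forms $u, v$ can be moved while those of finitely many other forms $u + ev$ stay fixed.
A structure is $\nsop_n$ if, whenever $\varphi$ is a definable relation and $(a_i)_{i < \omega}$ satisfies $\varphi(a_i, a_j)$ for all $i < j$, the formula $\varphi(x_1, x_2) \land \cdots \land \varphi(x_{n-1}, x_n) \land \varphi(x_n, x_1)$ has a solution; this is required in all models of its theory.
Simple structures are $\nsop_3$~\cite[\S 2]{Sh96}.

\medskip
Flexibility is what is needed to carry out a descent on the Jacobian of a cyclic cover of $\Pp^1$.
This leads to our main result.

\begin{thmA}\label{thm:torsors}
Suppose that $K$ is infinite and bounded, and is either rosy of characteristic zero or $\nsop_n$ for some $n \ge 3$.
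Let $p \ne \Chara(K)$ be a prime.
Let $V$ be an abelian variety over $K$ which over $\kalg$ is an isogeny factor of a product of Jacobians of Galois covers of $\Pp^1$ whose groups are abelian $p$-groups.
Then any $V$-torsor of $p$-power order with a point in every real closure of $K$ has a $K$-point.
\end{thmA}

Simple fields admit no field order, so for them the condition on real closures is vacuous.
A {\bf tame abelian cover} is a curve $X$ over $K$ together with a $K$-morphism $X \to \Pp^1$ which over $\kalg$ is Galois, with abelian group of order invertible in $K$.
Neither the deck transformations nor the individual branch points have to be defined over $K$.
Examples are the geometrically integral curves $y^N = f(x)$ in characteristic zero, and the hyperelliptic curves $y^2 = f(x)$, with $f$ separable, in odd characteristic.

\begin{corA}\label{cor:covers}
Suppose that $K$ is virtually large, and is either simple or rosy of characteristic zero.
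Let $X$ be a tame abelian cover with a point in every real closure of $K$.
Then $X$ has a divisor of degree one.
If $\Gal_K$ is a pro-$p$ group for some prime $p$ then $X(K)$ is infinite.
\end{corA}

So when $\Gal_K$ is pro-$p$ these curves behave exactly as the conjectures predict.
For some varieties we get rational points with no assumption on $\Gal_K$.

\begin{corA}\label{cor:examples}
Let $K$ be as in Corollary~\ref{cor:covers} and suppose that $\Chara(K) \ne 2$.
\begin{enumerate}[leftmargin=*]
\item A torsor of $2$-power order under an elliptic curve or an abelian surface has a $K$-point if it has a point in every real closure of $K$.
\item If $K$ admits no field order then every smooth complete intersection of two quadrics of positive dimension has a $K$-point.
\end{enumerate}
\end{corA}

Along the way we obtain the rosy analogue of the projectivity theorem of~\cite{PW}.

\begin{corA}\label{cor:galois}
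If $K$ is a virtually large rosy field of characteristic zero then $K(\sqrt{-1})$ has cohomological dimension at most one, and $\Gal_K$ is the absolute Galois group of a bounded $\prc$ field.
\end{corA}

In Theorem~\ref{thm:torsors} and Corollaries~\ref{cor:covers} and~\ref{cor:examples}, largeness and boundedness serve only to ensure that $K$ is infinite and that $L^\times/L^{\times p}$ is finite for finite extensions $L/K$.
These results therefore also hold for infinite supersimple fields and for superrosy fields of characteristic zero, see~\cite{PP95, Kr15}.
As far as we know they are new even for genus one curves over supersimple fields.
Over such fields, Pillay, Scanlon, and Wagner found points on Severi--Brauer varieties and on the curves $ax^n + by^n = 1$~\cite{PSW}, and their method was adapted to large simple fields in~\cite{PW}.
Martin-Pizarro and Pillay found generic points on elliptic and hyperelliptic curves of generic modulus~\cite{MP04}.
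Martin-Pizarro and Wagner did so for all elliptic curves when the field has exactly one quadratic extension~\cite{MW09}.

\medskip
Applying Ramsey theory to the cosets of a multiplicative subgroup is an old idea, going back to Brauer~\cite{Br28}; see also~\cite{BS92}.
Im and Larsen used it to produce points on cyclic covers~\cite{IL13}.
Those arguments give configurations lying in one coset, and work in any infinite field.
We need to reach prescribed cosets, which is not always possible.
The field $\Cc(\!(t)\!)$ is large and has the same absolute Galois group as a pseudofinite field, but every divisor on the tame abelian cover $x^3 + ty^3 + t^2z^3 = 0$ has degree divisible by $3$.
So Corollary~\ref{cor:covers} cannot be deduced from largeness and the structure of $\Gal_K$.
The hypothesis on $-1$ in Theorem~\ref{thm:flexible}\eqref{A_rosy} is also needed, as $\Rr$ is not $2$-flexible.

\medskip
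We do not prove the two conjectures.
Our method says nothing about general non-abelian covers or wild covers, and for general $\Gal_K$ it yields a divisor of degree one on $X$ and not a point.
We also do not know whether Theorem~\ref{thm:flexible}\eqref{A_rosy} holds in positive characteristic.

\subsection*{Conventions}
Except in the definition of largeness, curves are smooth, projective, and geometrically integral.
Definable sets may use parameters.
We write $K^{\times N}$ for the group of nonzero $N$th powers, and $M[p]$, $M[p^\infty]$ for the $p$-torsion and the $p$-primary part of an abelian group $M$.
The order of a torsor under an abelian variety $V$ is the order of its class in $H^1(K, V)$.
We say that $V$ is an isogeny factor of $V'$ if multiplication by some nonzero integer on $V$ factors through $V'$.
Rosiness and $\nsop_n$ are preserved by naming parameters and pass to interpretable structures, in particular to finite extensions.

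\section{Proof of Theorem~\ref{thm:flexible}}\label{section:A}

In this section $K$ is infinite.
A $q$-colouring is a map to a set of size $q$.
We begin with Gallai's theorem, and recall how it follows from the Hales--Jewett theorem~\cite{HJ63}.

\begin{fact}\label{fact:gallai}
Let $\Psi \subseteq K^m$ be finite and nonempty and let $q \ge 1$.
There are finitely many pairs $(r, d) \in K^m \times K^\times$ such that every $q$-colouring of $K^m$ is constant on $r + d\Psi$ for one of these pairs.
If $\Chara(K) = 0$ then each $d$ can be taken to be a positive integer.
\end{fact}

\begin{proof}
Take $h$ such that every $q$-colouring of $\Psi^h$ has a monochromatic combinatorial line.
Choose $y_1, \ldots, y_h \in K$ with all nonempty subsums nonzero, taking every $y_i = 1$ in characteristic zero.
Give $w \in \Psi^h$ the colour of $\sum_i y_i w_i$.
A line with wildcard set $J$ maps onto $r + d\Psi$, where $d = \sum_{i \in J} y_i$ and $r = \sum_{i \notin J} y_i w_i$.
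\end{proof}

A {\bf configuration} is a finite tuple of nonempty finite subsets of $K$, which we call its {\bf blocks}.
A collection of configurations, all with the same number of blocks, is {\bf Ramsey} if for each $q$ it has a finite subcollection such that every $q$-colouring of $K$ is constant on each block of some member of the subcollection.
Different blocks may have different colours.
Given a finite nonempty $P \subseteq K^\times$ and $r, s, t \in K$ with $t \ne 0$, the {\bf $P$-frame} $(r, s, t)$ is the configuration with blocks
\[
r + Ps \qquad \text{and} \qquad cs + (P \cup \{0\})t \quad (c \in P).
\]
Frames are a small variant of Deuber's $(m,p,c)$-sets~\cite{De73}.

\begin{lemma}\label{lem:frames}
The collection of $P$-frames is Ramsey.
\end{lemma}

\begin{proof}
Let $\Psi = \{ a/c : a \in P \cup \{0\},\ c \in P\}$.
Apply Fact~\ref{fact:gallai} to $\Psi$ with $q^{|P|}$ colours, and let $\Phi$ be the set of first entries of the resulting pairs.
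Apply it again to $P\Phi$ with $q$ colours.
Now let $\kappa$ be a $q$-colouring of $K$.
There is a pair $(r, d)$ from the second list such that $\kappa$ is constant on $r + dP\Phi$.
There is then a pair $(s_0, t_0)$ from the first list such that $w \mapsto (\kappa(cdw))_{c \in P}$ is constant on $s_0 + t_0\Psi$.
Set $s = ds_0$ and $t = dt_0$.
Then $r + Ps \subseteq r + dP\Phi$ and $cs + at = cd(s_0 + (a/c)t_0)$.
So $\kappa$ is constant on each block of $(r, s, t)$, and only finitely many frames arise in this way.
\end{proof}

\begin{lemma}\label{lem:product}
Let $\cC_1, \ldots, \cC_n$ be Ramsey and let $q \ge 1$.
There are finite $\cF_i \subseteq \cC_i$ with the following property.
For every $q$-colouring $\kappa$ of $K^n$ there are $C_i \in \cF_i$ such that $\kappa$ is constant on $B_1 \times \cdots \times B_n$ whenever each $B_i$ is a block of $C_i$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n = 1$ being the definition.
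Suppose that members of $\cC_n$ have $k$ blocks.
Choose $\cF_1, \ldots, \cF_{n-1}$ for $q^k$ colours and let $\Omega$ be the union of all blocks of their members.
Choose $\cF_n$ for $q^{|\Omega|^{n-1}}$ colours.
Given $\kappa$, colour $w \in K$ by the restriction of $\kappa(\cdot, w)$ to $\Omega^{n-1}$ and obtain $C_n$.
Pick points $w_1, \ldots, w_k$, one from each block of $C_n$.
Colour $z \in K^{n-1}$ by $(\kappa(z, w_j))_{j \le k}$ and obtain $C_1, \ldots, C_{n-1}$.
These configurations are as required.
\end{proof}

For the rest of the section suppose that $K^\times/K^{\times p}$ is finite, and fix $N, \theta, E$ as in the definition of flexibility.
We may assume that $E$ is nonempty.
Let $A$ be the finite group $K^\times/K^{\times N}$, written additively, and let $\chi \colon K^\times \to A$ be the quotient map.
Note that $\theta$ factors through $\chi$, so $|A| \ge 2$.
Set $\chi(0) = \theta(0) = \infty$, where $\infty$ is a new symbol which is absorbing for addition.

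\medskip
Say that $v, v' \in K$ are {\bf linked} if there is a finite $W \subseteq K^\times$ with $\chi(W) = A$ such that $\chi$ is constant on $(W + ev) \cup (W + ev')$ for each $e \in E$.
These constants are not $\infty$, as $|W| \ge 2$.
Furthermore $v, v' \ne 0$, as $\chi$ is not constant on $W$.
So our task is to find linked $v, v'$ with $\theta(v) \ne \theta(v')$.
Fix $\lambda_0 \in K^\times$ with $\theta(\lambda_0) \ne 0$, and a finite $P \subseteq K^\times$ which contains $E \cup \lambda_0 E$ and satisfies $\chi(P) = A$.
For finite $S \subseteq K$ let
\[
U_S = \{ y : \chi(1 + sy) = 0 \text{ for all } s \in S \}.
\]
This is a definable set.
It has a nonzero element: by Fact~\ref{fact:gallai} $\chi$ is constant on some $r + d(S \cup \{0, 1\})$, the constant is not $\infty$, and so $r \ne 0$ and $d/r \in U_S$.

\begin{proof}[Proof of Theorem~\ref{thm:flexible}\eqref{A_nsop}]
Apply Lemma~\ref{lem:product} to $n$ copies of the collection of $P$-frames, with $|A| + 1$ colours.
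Let $S$ be the finite set of all $r/(ct')$, where $c \in P$ and $(r, s, t)$, $(r', s', t')$ are among the resulting frames.
For $x, y \in K^\times$ write $x \gg y$ when $y/x \in U_S$.
Given $a_0, \ldots, a_j \in K^\times$, put $S' = \bigcup_{i \le j} a_i^{-1}S$.
Any nonzero $a_{j+1} \in U_{S'}$ satisfies $a_i \gg a_{j+1}$ for all $i \le j$.
So there is an infinite sequence with $a_i \gg a_j$ for all $i < j$, and $\nsop_n$ gives a cycle
\[
x_1 \gg x_2 \gg \cdots \gg x_n \gg x_1.
\]
Colour $(w_1, \ldots, w_n) \in K^n$ by $\chi(w_1x_1 + \cdots + w_nx_n)$, and let $(r_i, s_i, t_i)$ be the frames provided by Lemma~\ref{lem:product}.
For $0 \le m \le n$ set
\[
v_m = \lambda_0(s_1x_1 + \cdots + s_mx_m) + s_{m+1}x_{m+1} + \cdots + s_nx_n.
\]
We show that $v_{m-1}$ and $v_m$ are linked for $1 \le m \le n$.
Let $l = m - 1$ if $m > 1$ and $l = n$ if $m = 1$, and put
\[
W = \{ ct_lx_l + r_mx_m : c \in P \}.
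\]
As $x_l \gg x_m$ we have $\chi(ct_lx_l + r_mx_m) = \chi(c) + \chi(t_lx_l)$, so $\chi(W) = A$.
Fix $e \in E$ and expand $w + ev$ as a combination of the $x_i$, where $w \in W$ and $v \in \{v_{m-1}, v_m\}$.
The coefficient of $x_m$ lies in the block $r_m + Ps_m$.
For $i \ne m$ the coefficient of $x_i$ lies in the block $c_is_i + (P \cup \{0\})t_i$, where $c_i \in \{e, \lambda_0e\}$ does not depend on $w$ or $v$.
Hence $\chi(w + ev)$ does not depend on $w$ or $v$, as required.

In particular $v_0 \ne 0$.
Since $v_n = \lambda_0v_0$ we have $\theta(v_n) \ne \theta(v_0)$.
So $\theta(v_{m-1}) \ne \theta(v_m)$ for some $m$.
\end{proof}

In a rosy field we cannot count on such a cycle, and we build a valuation instead.
The strategy of obtaining a valuation from a group of infinitesimals, and the criterion for a ring to be a finite intersection of valuation rings used in Lemma~\ref{lem:valuation}, come from Johnson's work on dp-finite fields, see~\cite{Jo19}.

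\medskip
\emph{In Lemmas~\ref{lem:exact}--\ref{lem:valuation} we assume that $\Chara(K) = 0$ and that $\theta(v) = \theta(v')$ whenever $v, v'$ are linked.}
Let $F$ be a sufficiently saturated, in particular $|K|^+$-saturated, elementary extension of $K$.
Then $F^\times/F^{\times N} = A$, so $\chi$ and $\theta$ extend to $F$.
Our assumption is first-order, as one can always take $|W| = |A|$, so it also holds in $F$.
From now on $U_S$ is evaluated in $F$.
Let
\[
I = \{ y \in F : \chi(1 + cy) = 0 \text{ for all } c \in K \}.
\]
Then $KI \subseteq I$, and $I \ne \{0\}$ by saturation.

\medskip
Call a family of subsets of $K$ {\bf thin} if there is a finite nonempty $\Psi \subseteq K$ such that no member of the family contains a set $r + d\Psi$ with $r \in K$, $d \in K^\times$.
If $\Psi$ witnesses thinness then so does any larger finite set.
By Fact~\ref{fact:gallai}, given finitely many thin families and a number $k$, the sets which are covered by $k$ of their members again form a thin family.
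For $z, y \in F$ let
\[
\Sigma(z, y) = \{ x \in K : \theta(z + x + y) \ne \theta(z + x) \}.
\]

\begin{lemma}\label{lem:exact}
The family of sets $\Sigma(z, y)$ with $z \in F$ and $y \in I$ is thin.
\end{lemma}

\begin{proof}
Given $h \ge 1$ and $z_1, z_2, y \in F$, let $\Delta_h(z_1, z_2, y)$ be the set of $x \in K$ for which there is no $j \in \{1, \ldots, h\}$ such that $\theta(z_i + x + jy) = \theta(z_i + x)$ for both $i = 1, 2$.

\begin{Claim*}
For some $h$, the family of sets $\Delta_h(z_1, z_2, y)$ with $z_1, z_2 \in F$ and $y \in I$ is thin.
\end{Claim*}

\begin{proof}[Proof of the claim]
By Fact~\ref{fact:gallai}, the one-block configurations $\rho + j(E \cup \{0\})$, with $\rho \in K$ and $j$ a positive integer, form a Ramsey collection.
Apply Lemma~\ref{lem:product} to the $P$-frames and this collection, with $(|A| + 1)^{2|E|}$ colours.
Let $\Psi$ be the set of middle entries of the resulting frames, and let $h$ bound the resulting integers $j$.

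Fix $z_1, z_2 \in F$, $y \in I$, $r \in K$, and $d \in K^\times$.
Colour $(\alpha, \beta) \in K^2$ by the tuple of values $\chi(e(z_i + r) + d\alpha + \beta y)$, for $e \in E$ and $i = 1, 2$.
We obtain $s \in \Psi$, $t \in K^\times$, $\rho \in K$, and $j \le h$ such that, for each $e \in E$, the colouring is constant on
\[
(es + Pt) \times (\rho + j(E \cup \{0\})).
\]
Put $x = r + ds$ and $W = \{ dct + \rho y : c \in P \}$.
As $y \in I$ we have $\chi(dct + \rho y) = \chi(dct)$, so $\chi(W) = A$.
For $\varepsilon \in \{0, 1\}$ we have
\[
(dct + \rho y) + e(z_i + x + \varepsilon jy) = e(z_i + r) + d(es + ct) + (\rho + \varepsilon je)y.
\]
So $W$ witnesses that $z_i + x$ and $z_i + x + jy$ are linked, for $i = 1, 2$.
Hence $x$ is an element of $r + d\Psi$ outside $\Delta_h(z_1, z_2, y)$.
\end{proof}

Fix such an $h$ and let $Q = (p + 1)^h$.
Let $z \in F$, $y \in I$, and set $y_0 = y/Q! \in I$.
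It is enough to show that $\Sigma(z, y)$ is covered by the sets $\Delta_h(z + my_0, z + m'y_0, y_0)$ with $0 \le m, m' \le Q! + Q$.
Suppose that $x \in K$ lies in none of them.
Put
\[
f(m) = \theta(z + x + my_0), \qquad \omega(m) = (f(m+1), \ldots, f(m+h)).
\]
For $m, m'$ in the given range there is $j \in \{1, \ldots, h\}$ with $f(m + j) = f(m)$ and $f(m' + j) = f(m')$.
So $\omega(m) = \omega(m')$ implies $f(m) = f(m')$, and hence also $\omega(m - 1) = \omega(m' - 1)$.
As $\omega$ takes at most $Q$ values, there are $Q! \le m_1 < m_1 + b \le Q! + Q$ with $\omega(m_1) = \omega(m_1 + b)$.
By downward induction $f(m) = f(m + b)$ for $0 \le m \le m_1$.
Since $b$ divides $Q!$ we get $f(0) = f(Q!)$, that is, $x \notin \Sigma(z, y)$.
\end{proof}

Let $\Psi_0$ witness Lemma~\ref{lem:exact}.
In particular $\Psi_0 \not\subseteq \Sigma(z, y)$ for all $z \in F$ and $y \in I$.
By saturation there is a finite $S \subseteq K$ such that
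\begin{equation}\label{eq:weak}
\text{for all $z \in F$ and $u \in U_S$ there is $c \in \Psi_0$ with } \theta(z + c + u) = \theta(z + c).
\end{equation}
Let $R$ be the $K$-subalgebra of $F$ generated by $U_S$.
Let $M$ be the set of $y \in F$ such that the family of sets $\Sigma(z, \lambda y)$, with $z \in F$ and $\lambda \in K$, is thin.
Lemma~\ref{lem:exact} gives $I \subseteq M$.

\begin{lemma}\label{lem:module}
$M$ is a nonzero $R$-submodule of $F$.
If $y \in M$ and $1 + y$ is a unit of $R$ then $\theta(1 + y) = 0$.
\end{lemma}

\begin{proof}
Clearly $KM \subseteq M$, and $M$ is closed under addition because
\[
\Sigma(z, y + y') \subseteq \Sigma(z, y) \cup \Sigma(z + y, y').
\]
To see that $U_SM \subseteq M$ it is enough to show that, for $u \in U_S$, $z \in F$, and $y \in F^\times$,
\[
\Sigma(z, uy) \subseteq \bigcup_{c \in \Psi_0} \big( \Sigma(z, cy) \cup \Sigma(z + uy, cy) \big).
\]
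Suppose that $x \in K$ is not in the right hand side.
Apply \eqref{eq:weak} to $(z + x)/y$ and multiply through by $y$.
This gives $c \in \Psi_0$ for which the middle equality below holds:
\[
\theta(z + x + uy) = \theta(z + x + uy + cy) = \theta(z + x + cy) = \theta(z + x).
\]
The outer two hold by the choice of $x$.
So $x \notin \Sigma(z, uy)$, and $M$ is an $R$-module.

\medskip
Now let $y \in M$, let $w = 1 + y$ be a unit of $R$, and suppose that $\theta(w) \ne 0$.
Then $y/w \in M$.
Take $\Psi$ with $|\Psi| \ge 2$ witnessing that both $y$ and $y/w$ are in $M$.
For $x, \lambda \in K$ we have
\[
x + \lambda y = w \big( x + (\lambda - x)y/w \big).
\]
So every $(x, \lambda) \in K^2$ satisfies at least one of the conditions
\[
x = 0, \qquad x \in \Sigma(0, \lambda y), \qquad x \in \Sigma(0, (\lambda - x)y/w).
\]
By Fact~\ref{fact:gallai}, one of these holds on all of some set
\[
(r_1, r_2) + d\big( \{ (a, 0) : a \in \Psi \} \cup \{ (a, a) : a \in \Psi \} \big), \qquad d \ne 0.
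\]
It is not the first, as $|\Psi| \ge 2$.
The second gives $r_1 + d\Psi \subseteq \Sigma(0, r_2y)$ and the third gives $r_1 + d\Psi \subseteq \Sigma(0, (r_2 - r_1)y/w)$.
Both contradict the choice of $\Psi$.
\end{proof}

\begin{lemma}\label{lem:valuation}
There are a valuation ring $\cO \ne F$ of $F$, a nonzero proper ideal $\bb$ of $\cO$, and a subgroup $T$ of index $p$ in $F^\times$ such that $1 + \bb \subseteq T$.
\end{lemma}

\begin{proof}
Apply Fact~\ref{fact:gallai} to $S \cup \{0, 1\}$ with $|A| + 1$ colours, and let $\Phi$ be the set of first entries of the resulting pairs.
Given $z \in F$, the colouring $x \mapsto \chi(z + x)$ is constant on some $r + d(S \cup \{0, 1\})$ with $r \in \Phi$.
Then $z + r \ne 0$ and $d/(z + r) \in U_S$.
Hence
\begin{equation}\label{eq:invert}
\text{for all $z \in F$ there is $r \in \Phi$ such that $z + r \ne 0$ and } (z + r)^{-1} \in R.
\end{equation}
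Thus each $z \in F$ has the form $(1 - ra)/a$ with $r, a \in R$.
If $\mm$ is a maximal ideal of $R$ then one of $a$, $1 - ra$ is a unit of $R_\mm$.
So $R_\mm$ is a valuation ring of $F$.
If $R$ had distinct maximal ideals $(\mm_r)_{r \in \Phi}$ then some $z \in R$ would satisfy $z + r \in \mm_r$ for all $r$, contradicting \eqref{eq:invert}.
So $R$ has finitely many maximal ideals.
Finally $R \ne F$, since otherwise Lemma~\ref{lem:module} gives $M = F$ and $\theta = 0$.

It follows that the Jacobson radical of $R$ is nonzero, and so it contains a nonzero $a \in M$.
By Lemma~\ref{lem:module}, $\theta$ vanishes on $1 + aR$.
Sort the finitely many rings $R_\mm$ into dependence classes, and let $\cO_1, \ldots, \cO_k$ be the rings generated by the classes.
These are pairwise independent valuation rings different from $F$.
Let $\mm_j$ be the maximal ideal of $\cO_j$ and set $\bb_j = a\mm_j$.
We have $\mm_j \subseteq R_\mm$ whenever $R_\mm \subseteq \cO_j$, and $R = \bigcap_\mm R_\mm$, so $\bigcap_j \bb_j \subseteq aR$.
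By the approximation theorem for independent valuations~\cite[Thm.~2.4.1]{EP05}, the map
\[
F^\times \longrightarrow \prod_{j = 1}^k F^\times/(1 + \bb_j)
\]
is surjective.
Its kernel lies in $1 + aR$, so $\theta$ factors through it.
Hence some $F^\times/(1 + \bb_j)$ has a quotient of order $p$.
\end{proof}

Rosiness is used only through the following result~\cite[Cor.~2.2, Lemma~3.2]{KMW}.

\begin{fact}\label{fact:kmw}
Let $\mathcal{K}$ be a sufficiently saturated rosy expansion of an infinite field.
Equip the field with a non-discrete topology for which all invertible affine maps and all automorphisms of $\mathcal{K}$ are homeomorphisms.
Then a definable equivalence relation on the field with open classes has finitely many classes.
\end{fact}

The last step adapts to valuations an argument given for orders in~\cite[Lemma~3.7]{KMW}.

\begin{proof}[Proof of Theorem~\ref{thm:flexible}\eqref{A_rosy}]
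Suppose that $\theta(v) = \theta(v')$ for all linked $v, v'$, and let $F, \cO, \bb, T$ be as in Lemma~\ref{lem:valuation}.
Then $T$ is a finite union of cosets of $F^{\times p}$, so it is definable, and $-1 \in T$.
Let $Y = T \cup (1 + T)$ and $G = \{ g \in F : Y + g = Y \}$.
Then $G$ is a definable additive subgroup, and $Y$ contains both $\bb$ and $1 + \bb$.

Fix a nonzero $b \in \bb$.
We check that $b\bb \subseteq G$.
Let $g \in b\bb$ and $w \in T$.
If $w \in b\cO$ then $w + g \in \bb$.
Otherwise $g/w \in \bb$, and so $w + g \in T$.
In both cases $w + g$ and $1 + w + g$ lie in $Y$.
Thus $Y + g \subseteq Y$, and the same applies to $-g$.

We next check that $G \ne F$.
Take $w \in F^\times \setminus T$.
After multiplying by a $p$th power we may suppose that $w^{-1} \in \bb$.
Then $w - 1 = w(1 - w^{-1}) \notin T$, so $w \notin Y$.
As $Y$ is nonempty, $G \ne F$.
Since $F$ is divisible, $F/G$ is infinite.

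Name the parameters defining $G$ and give $F$ the topology generated by the sets $\alpha G + \beta$ with $\alpha \in F^\times$, $\beta \in F$.
Automorphisms and invertible affine maps are homeomorphisms.
This topology is coarser than the valuation topology of $\cO$, so it is not discrete.
The cosets of $G$ now contradict Fact~\ref{fact:kmw}.
\end{proof}

\section{Consequences for curves}\label{section:B}

In this section $K$ satisfies the hypotheses of Theorem~\ref{thm:torsors}, $p \ne \Chara(K)$ is a prime, and $K' = K(\sqrt{-1})$.
Let $L$ be a finite extension of $K'$.
Then $L$ is bounded, so $L^\times/L^{\times p} = H^1(L, \mu_p)$ is finite~\cite[III, \S 4]{Serre}.
By Theorem~\ref{thm:flexible}, \emph{every finite extension of $K'$ is $p$-flexible}.
Nothing else about $K$ is needed for Theorem~\ref{thm:torsors}.

\begin{lemma}\label{lem:cd}
We have $\cd_p(K') \le 1$.
\end{lemma}

\begin{proof}
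It suffices to show that $\Br(L)[p] = 0$ for every finite separable $L/K'$~\cite[II, \S 2.3]{Serre}.
As $[L(\mu_p) : L]$ is prime to $p$ we may suppose that $\mu_p \subseteq L$.
Let $\chi \colon L^\times \to A = L^\times/L^{\times p}$ be the quotient map.
The symbol $(\cdot, \cdot) \colon A \times A \to \Br(L)[p]$ is bilinear and satisfies $(\chi(x), \chi(1 - x)) = 0$ for $x \ne 0, 1$.
Its values generate $\Br(L)[p]$ by the Merkurjev--Suslin theorem, see~\cite{GS06}.
Suppose that its right kernel is not all of $A$, and take a nonzero $\theta \colon L^\times \to \Zz/p\Zz$ vanishing on the preimage of this kernel.
Let $v, v', W$ be given by flexibility for $N = p$ and $E = \{1\}$, and let $b$ be the value of $\chi$ on $(W + v) \cup (W + v')$.
For $u \in W$ take $x = u/(u + v)$ and $x = u/(u + v')$ to get
\[
(\chi(u) - b, \chi(v) - b) = 0 = (\chi(u) - b, \chi(v') - b).
\]
As $\chi(u) - b$ runs over $A$, the element $\chi(v) - \chi(v')$ is in the right kernel.
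This contradicts $\theta(v) \ne \theta(v')$.
\end{proof}

The next lemma lets us make the branch points of a cover rational.

\begin{lemma}\label{lem:descend}
Let $V$ be an abelian variety over $K'$ and let $L/K'$ be finite.
Suppose that $V_L$ is an isogeny factor of an abelian variety $V'$ over $L$ with $H^1(L, V')[p] = 0$.
Then $H^1(K', V)[p] = 0$.
\end{lemma}

\begin{proof}
Let $M = H^1(K', V)[p^\infty]$.
Lemma~\ref{lem:cd} gives $H^2(K', V[p]) = 0$, so $M$ is divisible by the Kummer sequence.
Suppose that multiplication by $d \ne 0$ on $V_L$ factors through $V'$.
Then $d$ kills the image of $M$ in $H^1(L, V)$.
The order of a torsor with an $L$-point divides $[L : K']$, see~\cite{LT58}.
So $d[L : K']$ kills the divisible group $M$, and $M = 0$.
\end{proof}

We recall Kummer theory on the line.
Let $L$ be a field containing a fixed primitive $N$th root of unity, and let $\chi \colon L^\times \to A = L^\times/L^{\times N}$ be the quotient map.
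Let $\ell_1, \ldots, \ell_k$, with $k \ge 1$, be pairwise non-proportional nonzero linear forms in $u, v$ over $L$, and let $U \subseteq \Pp^1$ be the complement of their zeros.
Fact~\ref{fact:kummer} follows from the Kummer sequence, since $\Pic(U) = 0$ and the units on $U$ are the functions $c\prod_j \ell_j^{m_j}$ with $c \in L^\times$ and $\sum_j m_j = 0$.

\begin{fact}\label{fact:kummer}
Let $\Gamma$ be a finite abelian group killed by $N$.
Then $H^1(L, \Gamma) = \Gamma \otimes A$, naturally in $\Gamma$.
For any $\Gamma$-torsor over $U$ there are $c \in \Gamma \otimes A$ and $g_1, \ldots, g_k \in \Gamma$ with sum zero such that the fibre over $[u : v] \in U(L)$ has class
\[
c + \sum_{j = 1}^k g_j \otimes \chi(\ell_j(u, v)).
\]
Here $g_j$ generates the inertia group above the zero of $\ell_j$.
If the torsor is geometrically connected then the $g_j$ generate $\Gamma$.
\end{fact}

The descent below is a form of the usual one for cyclic covers, compare~\cite{PS97}.

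\begin{lemma}\label{lem:cyclic}
Let $L/K'$ be finite and let $X \to \Pp^1$ be a Galois cover of curves over $L$ with cyclic group $\langle \gamma \rangle$ of order $N = p^m > 1$.
Let $J = \Jac(X)$.
Suppose that $\mu_N \subseteq L$, that the branch points and the points of $J[N]$ are $L$-rational, and that $\gamma$ fixes some $P_0 \in X(L)$.
Then $H^1(L, J)[p] = 0$.
\end{lemma}

\begin{proof}
Let $\phi$ be the endomorphism $1 - \gamma$ of $J$.
The endomorphism $\sum_{i < N} \gamma^i$ factors through the Jacobian of $\Pp^1$ and so vanishes.
Hence $\phi$ divides $N$ in $\Zz[\gamma] \subseteq \operatorname{End}(J)$.
So $\phi$ is an \'etale isogeny, and its kernel $D$ is a constant group killed by $N$.
We have an exact sequence
\[
J(L) \xrightarrow{\ \delta\ } H^1(L, D) \longrightarrow H^1(L, J) \xrightarrow{\ \phi\ } H^1(L, J).
\]
On $H^1(L, J)[p]$ we have $\phi^N = 1 - \gamma^N = 0$.
So it suffices to show that $\phi$ is injective on $H^1(L, J)$, that is, that $\delta$ is surjective.

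\medskip
Let $\iota \colon X \to J$ be the $\gamma$-equivariant map $P \mapsto [P - P_0]$, and let
\[
X' = \{ (P, y) \in X \times J : \phi(y) = \iota(P) \}.
\]
Then $X' \to X$ is a $D$-torsor whose fibre over $P \in X(L)$ has class $\delta(\iota(P))$, and $X'$ is geometrically connected~\cite[Prop.~9.1]{Milne}.
The automorphism $\gamma'(P, y) = (\gamma P, \gamma y)$ of $X'$ has order $N$ and commutes with $D$.
So $X' \to \Pp^1$ is Galois with group $\Gamma = \langle \gamma' \rangle \times D = \Zz/N\Zz \times D$, and has the same branch points as $X \to \Pp^1$.
Let these be the zeros of $\ell_1, \ldots, \ell_k$, with $P_0$ lying above the zero of $\ell_1$.
Apply Fact~\ref{fact:kummer} and write $c = (c', c'')$ and $g_j = (n_j, d_j)$.
The $d_j$ generate $D$.
The stabilizer of $(P_0, 0)$ in $\Gamma$ is $\langle \gamma' \rangle$, so $n_1$ is a unit and $d_1 = 0$.
As $X = X'/D$, a point $[u : v] \in U(L)$ lifts to some $P \in X(L)$ exactly when
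\begin{equation}\label{eq:lift}
c' + \sum_{j = 1}^k n_j \chi(\ell_j(u, v)) = 0 \quad \text{in } A.
\end{equation}
In that case the fibre of $X'$ over $P$ maps isomorphically to the fibre of $X'/\langle \gamma' \rangle$ over $[u : v]$, so
\begin{equation}\label{eq:delta}
\delta(\iota(P)) = c'' + \sum_{j = 2}^k d_j \otimes \chi(\ell_j(u, v)) \quad \text{in } D \otimes A.
\end{equation}

Suppose that $\delta$ is not surjective.
As $D \otimes A$ is a finite $p$-group, some nonzero homomorphism $\Lambda \colon D \otimes A \to \Zz/p\Zz$ kills the image of $\delta$.
After reordering $\ell_2, \ldots, \ell_k$ we may suppose that $\theta(x) = \Lambda(d_2 \otimes \chi(x))$ is a nonzero homomorphism on $L^\times$.
Change coordinates and rescale the forms so that $\ell_1 = u$, $\ell_2 = v$, and $\ell_j = u + e_jv$ with $e_j \ne 0$ for $j \ge 3$.
This only affects $c$.
Let $v, v', W$ be given by flexibility for $N$, $\theta$, and $E = \{e_3, \ldots, e_k\}$.

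For each $j \ge 3$ the function $\chi \circ \ell_j$ is constant on $W \times \{v, v'\}$.
Since $n_1$ is a unit and $\chi(W) = A$, there are $u, u' \in W$ such that $(u, v)$ and $(u', v')$ both satisfy \eqref{eq:lift}.
Let $P, P' \in X(L)$ lie above $[u : v]$ and $[u' : v']$.
By \eqref{eq:delta},
\[
0 = \Lambda\big( \delta(\iota(P)) - \delta(\iota(P')) \big) = \theta(v) - \theta(v').
\]
This contradicts the choice of $v$ and $v'$.
\end{proof}

To pass from $K'$ to $K$ we use a known local-global principle in virtual cohomological dimension one, see~\cite{Sch96}.
We include the short proof of the case we need.

\begin{fact}\label{fact:real}
Let $M$ be a finite $\Gal_K$-module killed by $p$.
A class in $H^2(K, M)$ which vanishes over every real closure of $K$ is zero.
\end{fact}

\begin{proof}
Let $\alpha \ne 0$.
By Zorn's lemma there is a maximal separable algebraic extension $L/K$ over which $\alpha$ stays nonzero.
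We show that $L$ is real closed.
Restriction along an extension of degree prime to $p$ is injective, so $\Gal_L$ is pro-$p$.
By Lemma~\ref{lem:cd} we have $H^2(L(\sqrt{-1}), M) = 0$.
So $-1$ is not a square in $L$, and $p = 2$.
For a non-square $a \in L$ with class $(a) \in H^1(L, \Zz/2\Zz)$ there is the standard exact sequence
\[
H^1(L, M) \xrightarrow{\cup (a)} H^2(L, M) \to H^2(L(\sqrt{a}), M) \to H^2(L, M) \xrightarrow{\cup (a)} H^3(L, M).
\]
Taking $a = -1$ shows that $\alpha \cup (-1) \ne 0$.
For any non-square $a$, maximality shows that $\alpha$ is a multiple of $(a)$, so $\alpha \cup (-a) = 0$.
If $a$ and $-a$ were both non-squares we would get $\alpha \cup (-1) = \alpha \cup (a) + \alpha \cup (-a) = 0$.
Hence $L$ has exactly one quadratic extension, and $\Gal_L$ is procyclic.
It is not $\Zz_2$, as $H^2(L, M) \ne 0$.
So $\Gal_L$ is finite, and $L$ is real closed by the Artin--Schreier theorem.
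\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsors}]
We first work over $\kalg$.
Let $X \to \Pp^1$ be Galois with group an abelian $p$-group $\Gamma$, and let $H$ range over the subgroups with $\Gamma/H$ cyclic.
The elements $\nu_H = \sum_{h \in H} h$ generate the unit ideal of $\Qq[\Gamma]$, since a character with kernel $H$ does not vanish on $\nu_H$.
The action of $\nu_H$ on $\Jac(X)$ factors through $\Jac(X/H)$.
Hence $\Jac(X)$ is an isogeny factor of $\prod_H \Jac(X/H)$.
So $V$ is, over $\kalg$, an isogeny factor of a product of Jacobians of cyclic covers of $p$-power degree greater than one.
Each of these covers has a totally ramified point, as otherwise its subcover of degree $p$ would be unramified.

Choose a finite extension $L/K'$ over which these covers and homomorphisms are defined and each cover satisfies the hypotheses of Lemma~\ref{lem:cyclic}.
Lemmas~\ref{lem:cyclic} and~\ref{lem:descend} give $H^1(K', V)[p] = 0$.
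So $H^1(K, V)[p^\infty]$ is killed by $2$, and we are done if $p$ is odd.
If $p = 2$ then it follows from the Kummer sequence that $H^1(K, V)[2^\infty]$ embeds in $H^2(K, V[2])$, compatibly with restriction to real closures.
Now apply Fact~\ref{fact:real}.
\end{proof}

Simple fields are rosy, and virtually large rosy fields are infinite and bounded~\cite{KMW}.
So the fields in Corollaries~\ref{cor:covers}--\ref{cor:galois} satisfy the hypotheses of this section.

\begin{proof}[Proof of Corollary~\ref{cor:covers}]
Let $\Gamma$ be the geometric Galois group of $X \to \Pp^1$.
A fibre is a divisor of degree $|\Gamma|$.
So for the first claim it is enough to find a divisor of degree prime to $p$ for each prime $p$ dividing $|\Gamma|$.
The elements of $\Gamma$ are defined over the separable closure of $K$, and the prime-to-$p$ part of $\Gamma$ is stable under $\Gal_K$.
Hence the quotient $Y$ of $X$ by this part is defined over $K$.
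As $X \to Y$ has degree prime to $p$, it is enough to find such a divisor on $Y$.

The curve $Y$ has a point in every real closure of $K$, and so does the $\Jac(Y)$-torsor $\Pic^1_Y$.
By Theorem~\ref{thm:torsors} the $p$-primary component of its class vanishes.
So there is $\xi \in \Pic^d_Y(K)$ with $d$ prime to $p$.
Consider the exact sequence
\[
\Pic(Y) \longrightarrow \Pic_Y(K) \longrightarrow \Br(K).
\]
The image of $\xi$ in $\Br(K)$ vanishes over any field in which $Y$ has a point.
By Fact~\ref{fact:real} with $M = \mu_p$, this image has order $d'$ prime to $p$.
So $d'\xi$ is the class of a divisor of degree $dd'$, which is prime to $p$.

\medskip
Now suppose that $\Gal_K$ is pro-$p$, where $p$ is any prime.
By the first claim $X$ has a very ample divisor of degree prime to $p$.
As $K$ is infinite, Bertini's theorem gives a linearly equivalent effective divisor which is \'etale over $K$ and avoids any given finite set of points.
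The degrees of its closed points are powers of $p$ whose sum is prime to $p$.
So one of them is a $K$-point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Over $\kalg$ an abelian surface is isogenous to a principally polarized one, hence to a product of elliptic curves or to the Jacobian of a genus two curve.
Curves of genus one or two over $\kalg$ are double covers of $\Pp^1$.
So (1) is a case of Theorem~\ref{thm:torsors}.
For (2), Bertini's theorem reduces us to a smooth intersection of two quadrics in $\Pp^3$.
This is a genus one curve with a divisor of degree $4$, so it is a torsor of order dividing $4$ under its Jacobian.
Apply (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:galois}]
The first claim is Lemma~\ref{lem:cd}, applied to every prime.
By a theorem of Haran~\cite{Ha93}, $\Gal_K$ is real projective whenever $K(\sqrt{-1})$ has cohomological dimension at most one.
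By a theorem of Haran and Jarden~\cite{HJ85}, every real projective group is the absolute Galois group of a $\prc$ field.
This field is bounded because $K$ is.
\end{proof}

\end{document}
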